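# The Bohr radius of the $\ell_p^n$ ball for $1<p<2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $1<p<2$, the Bohr radius of the unit ball of $\ell_p^n$ has been known only up to a constant factor. We prove that it equals
$$\gamma_p\Big(\frac{\log n+O_p(1)}{n}\Big)^{1-1/p},$$
where $\gamma_p=t^{1/p-1/2}\sqrt{1-t}$ and $t\in(0,1)$ solves $-\log(1-t)=2t/p$. For $1<p\le 2$ we also determine the set of monomial convergence of the holomorphic functions of bounded type on the unit ball of $\ell_p$. The proofs develop a sampling argument that Z. Wang recently used on $\ell_1$.

## 1. Introduction

Let $B_p^n$ be the open unit ball of complex $\ell_p^n$. For $f=\sum_\alpha c_\alpha z^\alpha$ and a vector $x\ge0$, put
$$f^\#(x)=\sum_\alpha|c_\alpha|x^\alpha .$$
The *Bohr radius* $K_{p,n}$ is the supremum of the numbers $r\in[0,1)$ such that $f^\#(x)\le\sup_{B_p^n}|f|$ for every bounded holomorphic $f$ on $B_p^n$ and every $x\ge0$ with $\|x\|_p\le r$. Bohr's theorem says that $K_{p,1}=1/3$.

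### Previous results

The study of $K_{p,n}$ as $n\to\infty$ goes back to Boas and Khavinson [7], Aizenberg [1] and Boas [6]. The order of magnitude
$$K_{p,n}\asymp(\log n/n)^{1-1/\min(p,2)}$$
is due to Defant, Frerick, Ortega-Cerdà, Ounaïes and Seip [9] for $p=\infty$, and to Defant and Frerick [8] in general.

Bayart, Pellegrino and Seoane-Sepúlveda [5] proved that $K_{\infty,n}\sim\sqrt{\log n/n}$. This extends easily to all $p\ge2$; see the end of Section 4. Pellegrino and Teixeira [11] recently showed that the relative error for $p=\infty$ is $O(\log\log n/\log n)$.

For $1<p<2$, to our knowledge, it was not known whether $K_{p,n}(n/\log n)^{1-1/p}$ converges. If one tracks constants, the coefficient estimate of Bayart, Defant and Schlüters [4] and the random polynomials of Boas [6] and Bayart [2] place its limit points in $[e^{-1/p},1]$. We show that the limit exists and is neither endpoint.

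### New results

For $1<p\le2$, define $\gamma_p>0$ by
$$\gamma_p^{\,p}=\frac p2\,\sup_{u>0}\frac{\log(1+u^2)}{u^p}.\tag{1}$$
Then $\gamma_2=1$. For $p<2$, differentiating and substituting $t=u^2/(1+u^2)$ gives
$$\gamma_p=t^{1/p-1/2}\sqrt{1-t},\qquad -\log(1-t)=\frac{2t}p .\tag{2}$$
The equation has exactly one root in $(0,1)$, since $-\log(1-t)/t$ increases from $1$ to $\infty$. By (2) we have $\gamma_p<1$, and the choice $u=e^{1/p}$ in (1) gives $\gamma_p>e^{-1/p}$. For example, $\gamma_{3/2}\approx0.648$.

**Theorem A.** *Let $1<p<2$. There is a constant $b_p$ such that, for all sufficiently large $n$,*
$$\gamma_p\Big(\frac{\log n-b_p}{n}\Big)^{1-1/p}\le K_{p,n}\le\gamma_p\Big(\frac{\log n+b_p}{n}\Big)^{1-1/p}.$$

This completes the first-order asymptotics of $K_{p,n}$ for all $p>1$. The relative error is $O(1/\log n)$, so there is no correction of order $\log\log n/\log n$. Such precision is not known for the polydisc.

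The same constant governs a problem in infinitely many variables. Let $B_p$ be the open unit ball of $\ell_p$. Let $H^\infty(B_p)$ be the space of bounded holomorphic functions on $B_p$, and $H_b(B_p)$ the space of holomorphic functions that are bounded on $rB_p$ for every $r<1$. For such a space $\mathcal F$, put
$$\operatorname{mon}\mathcal F=\{z\in B_p: f^\#(|z|)<\infty\text{ for all }f\in\mathcal F\}.$$
Let $z^*$ be the decreasing rearrangement of $|z|$, and put
$$\Lambda(z)=\limsup_{n\to\infty}\frac{z_1^*+\dots+z_n^*}{(\log n)^{1-1/p}} .$$
For $1<p\le2$, Galicer, Mansilla, Muro and Sevilla-Peris [10] proved, with a certain constant $C_p$, that
$$\{z:\|z\|_p^p+2eC_p\Lambda(z)^p<1\}\subset\operatorname{mon}H^\infty(B_p)\subset\{z\in B_p:\Lambda(z)\le1\}.$$
Wang [13] showed that, for the space of all holomorphic functions on $B_p$, the condition is $\Lambda(z)=0$. We sharpen both inclusions of [10] to a common threshold.

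**Theorem B.** *Let $1<p\le2$ and put $\Theta(z)=\|z\|_p^p+(\Lambda(z)/\gamma_p)^p$. Then*
$$\operatorname{mon}H_b(B_p)=\{z:\Theta(z)<1\}\subset\operatorname{mon}H^\infty(B_p)\subset\{z:\Theta(z)\le1\}.$$

This is the $\ell_p$ counterpart of the theorem of Bayart, Defant, Frerick, Maestre and Sevilla-Peris [3] for the ball of $c_0$. As there, the boundary case $\Theta(z)=1$ for $H^\infty$ is not decided.

### Method and credit

The starting idea comes from Wang [13, §4 and §5.5] and is a relative of Maurey's empirical method. To bound $f^\#(x)$, one samples a sparse vector from $x$ and applies Parseval's identity on the torus through the sample. Wang used this, together with random squarefree polynomials, to compare two radii of convergence on $\ell_1$. His sharp constant is (2) with $p=1$. We combine his idea with an $\ell_q$ bound on the gradient, in the spirit of [4].

The bounded error term in Theorem A needs two further ingredients. One is a dimension-free $L^2$ bound for positive pluriharmonic functions at sparse random points (Lemma 3). The other is a bound for a Gaussian polynomial with no logarithmic loss (Proposition 5).

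**Notation.** Throughout, $q=p/(p-1)$, $\sigma=1/q$ and $\gamma=\gamma_p$. Constants $C,c>0$ depend only on $p$ unless stated otherwise. We write $f_m$ for the $m$-homogeneous part of $f$, and
$$z^S=\prod_{j\in S}z_j,\qquad y(S)=\sum_{j\in S}y_j,\qquad (k)_s=k(k-1)\cdots(k-s+1).$$
We use the convention $0^0=1$. In sums evaluated at $x$, monomials that vanish at $x$ are omitted.

## 2. Sparse random points

Let $Z$ be a random vector whose law is invariant under rotations of the individual coordinates. The monomials $Z^\alpha$ are then orthogonal. By Cauchy–Schwarz, for every set $\mathcal A$ of multi-indices,
$$\Big(\sum_{\alpha\in\mathcal A}|c_\alpha|x^\alpha\Big)^2\le\mathbb E|f(Z)|^2\ \sum_{\alpha\in\mathcal A}\frac{x^{2\alpha}}{\mathbb E|Z^\alpha|^2}.\tag{3}$$

Fix $y\in[0,1]^n$ with $\sum y_j\le1$. Let $I_1,I_2,\dots$ be independent random variables in $\{0,1,\dots,n\}$ with $\mathbb P(I_i=j)=y_j$ for $j\ge1$. Let $\omega_1,\dots,\omega_n$ be uniform on the unit circle, independent of each other and of the $I_i$. Put
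$$A_k=\{I_1,\dots,I_k\}\setminus\{0\},\qquad V_k=\sum_{j\in A_k}\omega_je_j .$$
Then $\|V_k\|_p^p\le k$ and $\mathbb E|V_k^\alpha|^2=\mathbb P(\operatorname{supp}\alpha\subset A_k)$. The monomials in $V_k$ are orthogonal even conditionally on $A_k$.

**Lemma 1.** *Let $|S|=s\le k$.*

*(a) If $S\subset T\subset\{1,\dots,n\}$, then $\mathbb P(A_k\cap T=S)\ge(k)_s\,y^S(1-y(T))^k$.*

*(b) If $s\le m\le k$, then $\mathbb P(S\subset A_k)\le\binom km\mathbb P(S\subset A_m)$.*

*Proof.* (a) With probability $(k)_sy^S(1-y(T))^{k-s}$, each element of $S$ is drawn exactly once and all other draws avoid $T$.

(b) If $S\subset A_k$, then some $m$ of the $k$ draws cover $S$. Apply the union bound. ∎

Since $\sum_{|S|=s}y^S\le1/s!$, inserting Lemma 1(a) into (3) leads to the weights
$$W(k,s)=\frac{k^{2s/p}}{s!\,(k)_s}.$$
The constant $\gamma$ appears when we optimize the sample size $k$. For $L>0$ put $\Phi_L(s)=(eL/s)^{\sigma s}$, with $\Phi_L(0)=1$. The inequality $\log v\le v-1$ at $v=\sqrt{L/s}$ gives
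$$\Phi_L(s)\le\exp\big(\sigma L-\sigma(\sqrt s-\sqrt L)^2\big).\tag{4}$$
For $p<2$ and integers $l\ge1$, with $t$ as in (2), put
$$J_l=\{s\in\mathbb Z:(l-1)^2\le s<l^2\},\qquad k_l=\lceil l^2/t\rceil .$$
Note that $|J_l|\le2l$, and that $s+1\ge l^2/2$ for $s\in J_l$.

**Lemma 2.** *(a) Let $1<p<2$. For all $L>0$, $l\ge1$ and $s\in J_l$,*
$$(\gamma L^\sigma)^{2s}\,W(k_l,s)\le C\,l^{-1}\Phi_L(s)^2 .$$

*(b) Let $1<p\le2$ and $\varepsilon>0$. There are a constant $C_\varepsilon$ and integers $k(s)\in[s+1,C_\varepsilon(s+1)]$ such that, for all $s\ge0$ and $L>0$,*
$$(\gamma L^\sigma)^{2s}\,W(k(s),s)\le C_\varepsilon\, e^{\varepsilon s+2\sigma L}.$$

*Proof.* (a) Let $k=k_l$. Then $0\le tk-s\le2l\le2\sqrt k$. The de Moivre–Laplace local limit theorem gives $\binom ks t^s(1-t)^{k-s}\ge c/l$. By (2), $(1-t)^k=e^{-2tk/p}$. Also $k^se^{-tk}\le(s/(et))^s$. Hence
$$W(k,s)=\frac{k^{2s/p}}{(s!)^2\binom ks}\le\frac{Cl}{(s!)^2}\Big(\frac t{1-t}\Big)^s\big(k^se^{-tk}\big)^{2/p}\le\frac{Cl}{(s!)^2}\,\gamma^{-2s}\Big(\frac se\Big)^{2s/p}.$$
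Now use $(s!)^2\ge(s+1)(s/e)^{2s}$ and $s+1\ge l^2/2$.

(b) For $p<2$ this follows from (a) and (4). For $p=2$, take $k=\lceil(s+1)/\delta\rceil$, where $1-\delta=e^{-\varepsilon}$. Then $(k)_s\ge e^{-\varepsilon s}k^s$, so $L^sW(k,s)\le e^{\varepsilon s}L^s/s!\le e^{\varepsilon s+L}$. ∎

Put $Z_k=(k+1)^{-1/p}V_k\in B_p^n$. This point can be at distance of order $1/k$ from the boundary. Nevertheless, the next bound is independent of $k$.

**Lemma 3.** *Let $1<p<2$. Let $f$ be holomorphic on $B_p^n$ with $\operatorname{Re}f>0$ and $f(0)=1$. Then $\mathbb E(\operatorname{Re}f(Z_k))^2\le C$ for all $n$, $k$ and $y$.*

*Proof.* For $\|u\|_p\le1$, put $b_0(u)=1$, and $b_m(u)=f_m(u)/2$ and $b_{-m}(u)=\overline{b_m(u)}$ for $m\ge1$. By Herglotz's theorem applied to $\zeta\mapsto f(\zeta u)$, this sequence is positive definite. In particular,
$$|f_m(u)|\le2\qquad(\|u\|_p\le1).\tag{5}$$
Let $U_k=k^{-1/p}V_k$ and $a_m=\mathbb E|b_m(U_k)|^2$. Products and averages of positive definite sequences are positive definite. So $a_m=\int\zeta^m\,d\mu(\zeta)$ for a probability measure $\mu$ on the circle.

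For $1\le m\le k$, orthogonality, Lemma 1(b) and (5) give
$$a_m\le\Big(\frac mk\Big)^{2m/p}\binom km\,\mathbb E|b_m(U_m)|^2\le\Big(e\,(m/k)^{2/p-1}\Big)^m .$$
Thus $a_m\le2^{-m}$ for $1\le m\le\delta k$, where $\delta=(2e)^{-p/(2-p)}$.

We pass to large $m$ by Wiener's classical argument for positive definite sequences. Let $N=\lfloor\delta k\rfloor+1$ and $\Delta(m)=(1-|m|/N)_+$. The Fejér kernel $F(\zeta)=\sum_m\Delta(m)\zeta^m$ is nonnegative. So for every $i\in\mathbb Z$,
$$\sum_m\Delta(m-iN)\,a_m=\int\zeta^{iN}F\,d\mu\le\int F\,d\mu=\sum_m\Delta(m)\,a_m\le3 .$$
Moreover $\sum_i\Delta(m-iN)=1$ for every $m$.

We have $Z_k=\theta U_k$ with $\theta=(k/(k+1))^{1/p}$, and $\theta^N\le\theta^{\delta k}\le2^{-\delta/p}$. Rotation invariance and Parseval's identity now give
$$\mathbb E(\operatorname{Re}f(Z_k))^2=\sum_{m\in\mathbb Z}\theta^{2|m|}a_m\le3\sum_{i\in\mathbb Z}\theta^{2N(|i|-1)_+}\le C .\qquad∎$$

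## 3. The lower bound in Theorem A

**Proposition 4.** *Let $1<p<2$, $\frac12\log n\le L\le\log n$ and $r=\gamma(L/n)^\sigma$. Let $f$ be holomorphic on $B_p^n$ with $\operatorname{Re}f>0$ and $f(0)=1$. If $x\ge0$ and $\|x\|_p\le r$, then*
$$f^\#(x)-1\le C\,(e^L/n)^\sigma+o(1)$$
*as $n\to\infty$, uniformly in $f$, $x$ and $L$.*

*Proof.* Let $M=\lceil2(2e)^q\log n\rceil$, and assume throughout that $n$ is large. We split the nonconstant monomials into three classes.

**Step 1: degree greater than $M$.** Let $|\alpha|=m$. By (5) and Cauchy's estimate on the torus $|z_j|=(\alpha_j/m)^{1/p}$,
$$|c_\alpha|\le2(m^m/\alpha^\alpha)^{1/p}\le2(e^m m!/\alpha!)^{1/p}.$$
Hölder's inequality and the multinomial theorem give, for $m>M$,
$$f_m^\#(x)\le2e^{m/p}\binom{n+m-1}m^{\sigma}r^m\le2\Big(e\Big(\frac Ln+\frac Lm\Big)^\sigma\Big)^m\le2\cdot2^{-m}.$$
These degrees contribute $o(1)$.

**Set-up for the other two classes.** Put $X=\gamma L^\sigma=n^\sigma r$ and $y=x/X$. Then $\|y\|_p\le n^{-\sigma}$, and hence $\sum y_j\le1$. We sample according to $y$.

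We use only indices $l$ with $(l-1)^2\le M$, so that $k=k_l\le C\log n$. Put $\rho=(k+1)^{-1/p}$, so that $Z_k=\rho V_k$. For large $n$,
$$r\le\rho,\qquad(1-y(T))^k\ge\tfrac12\ \ \text{if }|T|\le k,\qquad\rho^{-2s}\le e^2k^{2s/p}\ \ \text{if }s\le k.\tag{6}$$

**Step 2: degree at most $M$, not squarefree.** Fix $1\le s<m\le M$, and let $l$ satisfy $s\in J_l$. Let $\mathcal A$ be the set of multi-indices of degree $m$ whose support has $s$ elements. Since $\|x\|_2\le r\le\rho$, for $|S|=s$ we have
$$\sum_{\substack{\alpha\in\mathcal A\\ \operatorname{supp}\alpha=S}}(x/\rho)^{2\alpha}\le\frac{(x^S)^2}{\rho^{2s}}\Big(\sum_{j\in S}\frac{x_j^2}{\rho^2}\Big)^{m-s}\le\Big(\frac X\rho\Big)^{2s+2}(y^S)^2\sum_{j\in S}y_j^2 .$$
Also
$$\sum_{|S|=s}y^S\sum_{j\in S}y_j^2\le\frac{\sum_jy_j^3}{(s-1)!}\le\frac{s\,n^{-3\sigma}}{s!}.$$
Apply (3) to $f_m$ and $Z_k$, and use (5), (6) and Lemma 1(a) with $T=S$. This gives
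$$\Big(\sum_{\alpha\in\mathcal A}|c_\alpha|x^\alpha\Big)^2\le C\,(X/\rho)^2\,s\,n^{-3\sigma}\,X^{2s}W(k,s)\le C(\log n)^3n^{-\sigma}.$$
The last step uses $X/\rho\le C\log n$ and the bound $X^{2s}W(k,s)\le Ce^{2\sigma L}\le Cn^{2\sigma}$ from Lemma 2(a) and (4). There are at most $M^2$ pairs $(s,m)$, so this class also contributes $o(1)$.

**Step 3: degree at most $M$, squarefree.** Write $c_T$ for the coefficient of $z^T$. The remaining sum is
$$\Sigma=\sum_{1\le|T|\le M}|c_T|x^T=\sum_jx_j\sum_{S\not\ni j,\ |S|<M}\frac{|c_{S\cup\{j\}}|\,x^S}{|S|+1}.$$
Fix $l$ and put
$$D_j^2=\mathbb E\big[\,|\partial_jf(Z_k)|^2\,\mathbf 1_{\{j\notin A_k\}}\big].$$
For $j\notin S$, the coefficient of $z^S$ in $\partial_jf$ is $c_{S\cup\{j\}}$. Conditional orthogonality, Lemma 1(a) with $T=S\cup\{j\}$, and (6) give
$$D_j^2\ge\frac12\sum_{s\in J_l}\ \sum_{S\not\ni j,\ |S|=s}|c_{S\cup\{j\}}|^2\,\rho^{2s}(k)_s\,y^S .$$
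By Cauchy–Schwarz, (6), Lemma 2(a) and $|J_l|\le2l$,
$$\sum_{S\not\ni j,\ |S|\in J_l}|c_{S\cup\{j\}}|\,x^S\le CD_j\Big(\sum_{s\in J_l}X^{2s}W(k,s)\Big)^{1/2}\le CD_j\max_{s\in J_l}\Phi_L(s).\tag{7}$$

We now bound the $D_j$. Suppose that $h$ vanishes on $A_k$ and $\|h\|_p\le\rho$. Then $Z_k+\zeta h\in B_p^n$ for $|\zeta|<1$. Carathéodory's inequality gives $|\sum_jh_j\partial_jf(Z_k)|\le2\operatorname{Re}f(Z_k)$. By duality,
$$\Big(\sum_{j\notin A_k}|\partial_jf(Z_k)|^q\Big)^{1/q}\le\frac2\rho\operatorname{Re}f(Z_k).$$
Since $q\ge2$, Minkowski's inequality and Lemma 3 yield $\|(D_j)_j\|_q\le C/\rho\le Cl^{2/p}$. Hence $\sum_jx_jD_j\le Crl^{2/p}$.

For $s\in J_l$ we have $s+1\ge l^2/2$ and $(\sqrt s-\sqrt L)^2\ge\frac12(l-\sqrt L)^2-1$. Summing (7) over $j$ and $l$ with these weights, and using (4), we get
$$\Sigma\le Cre^{\sigma L}\sum_{l\ge1}l^{-2\sigma}e^{-\sigma(l-\sqrt L)^2/2}\le Cre^{\sigma L}L^{-\sigma}\le C(e^L/n)^\sigma .$$
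For the middle inequality, split the sum at $l=\sqrt L/2$. ∎

*Proof of the lower bound.* Take $L=\log n-b_p$, with $b_p$ so large that $Ce^{-\sigma b_p}\le1/2$. For large $n$, Proposition 4 gives $f^\#(x)-1\le1$ whenever $\|x\|_p\le r$.

Let $F$ be nonconstant and holomorphic on $B_p^n$ with $|F|\le1$. We may assume that $a=F(0)\in[0,1)$. Then $f=(1-F)/(1-a)$ has positive real part and $f(0)=1$. Therefore
$$F^\#(x)=a+(1-a)(f^\#(x)-1)\le1,$$
and so $K_{p,n}\ge r$. ∎

## 4. The upper bound in Theorem A

Let $g_S$, for $S\subset\{1,\dots,n\}$, be independent standard complex Gaussians, and put
$$G(u)=\sum_Sg_Su^S .$$
For $u\ge0$,
$$\mathbb E\,G^\#(u)=\frac{\sqrt\pi}2\prod_j(1+u_j).\tag{8}$$

We use the Sudakov–Fernique inequality [12, Theorem 7.2.11]. It says that if $Y,Y'$ are centred continuous real Gaussian processes on a compact set, and $\mathbb E(Y_u-Y_v)^2\le\mathbb E(Y'_u-Y'_v)^2$ for all $u,v$, then $\mathbb E\sup Y\le\mathbb E\sup Y'$.

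**Proposition 5.** *Let $1<p\le2$, $n\ge2$, $\lambda\ge1$ and $\tau=(3/2-2/p)_+$. Put*
$$\mathcal M=\sup_{\|u\|_p\le\lambda}|G(u)|\exp\big(-\gamma^p\|u\|_p^p/p\big).$$
*Then $\mathbb E\mathcal M\le C\big(n^\sigma+\lambda^2n^\tau\sqrt{\log n}\big)$.*

Note that $\tau<\sigma$ if $p<2$, and $\tau=\sigma$ if $p=2$.

*Proof.* Put
$$N(u)=\prod_j(1+|u_j|^2)^{1/2},\qquad\xi(u)=\frac{(u^S)_S}{N(u)},\qquad w(u)=N(u)\,e^{-\gamma^p\|u\|_p^p/p}.$$
Then $\xi(u)$ is a unit vector in $\mathbb C^{2^n}$, and $w(u)\le1$ by (1). The variable $\mathcal M$ is the supremum of the modulus of
$$\widetilde G(u)=w(u)\sum_Sg_S\,\xi(u)_S .$$
Define also $\psi(u)=(u_j|u_j|^{1-p/2})_j$.

*Increments.* Let $\|u\|_p,\|v\|_p\le\lambda$, and write $\langle\xi(u),\xi(v)\rangle=\kappa e^{i\phi}$ with $\kappa\ge0$ and $|\phi|\le\pi$. If $\kappa=0$, take $\phi=0$. This inner product equals $\prod_j(1+u_j\bar v_j)/(N(u)N(v))$. Hence
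$$\kappa\ge\kappa^2=\prod_j\Big(1-\frac{|u_j-v_j|^2}{(1+|u_j|^2)(1+|v_j|^2)}\Big)\ge1-\|u-v\|_2^2 .$$

To bound $\phi$, let $a,b\in\mathbb C$ with $|a|\ge|b|$. We have $1+a\bar b=1+|b|^2+(a-b)\bar b$, and $|\operatorname{Arg}(1+\zeta)|\le\pi|\zeta|$ for $\zeta\ne-1$. So if $1+a\bar b\ne0$,
$$|\operatorname{Arg}(1+a\bar b)|\le\pi|b|\,|a-b|\le\pi|b|^{p/2}\,\big|a|a|^{1-p/2}-b|b|^{1-p/2}\big| .$$
The second inequality holds because $|sa-b|$ is nondecreasing in $s\ge1$. The left side is symmetric in $a$ and $b$. Summing over coordinates and using Cauchy–Schwarz gives
$$|\phi|\le\pi\lambda^{p/2}\|\psi(u)-\psi(v)\|_2 .$$

Next,
$$\|\xi(u)-\xi(v)\|_2^2=2-2\kappa\cos\phi\le2\|u-v\|_2^2+\phi^2,$$
and
$$w(u)\|u-v\|_2\le\|w(u)u-w(v)v\|_2+\lambda|w(u)-w(v)| .$$
Combining these estimates with $w\le1$, we obtain
$$\|w(u)\xi(u)-w(v)\xi(v)\|_2\le C\Big(\lambda|w(u)-w(v)|+\|w(u)u-w(v)v\|_2+\lambda^{p/2}\|\psi(u)-\psi(v)\|_2\Big).$$

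*Comparison.* Let $g_0\in\mathbb C$ and $g,g'\in\mathbb C^n$ be independent standard complex Gaussians. By the last estimate, Sudakov–Fernique compares $\operatorname{Re}\widetilde G$ with the process
$$C\operatorname{Re}\big(\lambda g_0w(u)+w(u)\,g\cdot u+\lambda^{p/2}g'\cdot\psi(u)\big).$$
The four processes $\pm\operatorname{Re}\widetilde G$ and $\pm\operatorname{Im}\widetilde G$ have the same law. So $\mathbb E\mathcal M\le4\,\mathbb E\sup\operatorname{Re}\widetilde G+4\,\mathbb E|\widetilde G(0)|$, and therefore
$$\mathbb E\mathcal M\le C\Big(\lambda+\mathbb E\sup_u w(u)|g\cdot u|+\lambda^{p/2}\,\mathbb E\sup_u|g'\cdot\psi(u)|\Big).\tag{9}$$

By Hölder's inequality, $\|\psi(u)\|_1\le\lambda^{2-p/2}n^\tau$. Also $\mathbb E\|g'\|_\infty\le C\sqrt{\log n}$. So the last term in (9) is at most $C\lambda^2n^\tau\sqrt{\log n}$.

If $p=2$, the middle term is at most $\lambda\sqrt n$, and we are done.

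If $p<2$, choose $\eta=\eta(p)>0$ such that $\log(1+s^2)\le\gamma^ps^p/p$ for $0\le s\le\eta$. Write $u=u'+u''$, where $u'$ retains the coordinates of modulus greater than $\eta$. Then $\|u'\|_1\le\eta^{1-p}\lambda^p$. Moreover,
$$w(u)\le\exp\big(-\gamma^p\|u''\|_p^p/(2p)\big),$$
so $w(u)\|u''\|_p\le C$. It follows that
$$w(u)|g\cdot u|\le C\lambda^p\|g\|_\infty+C\|g\|_q .$$
Since $\mathbb E\|g\|_q\le Cn^\sigma$, the proposition follows. ∎

*Proof of the upper bound.* Let $p<2$ and $L=\log n+b$, where $b$ is a constant. Put
$$\lambda=L^{1/p}/\gamma,\qquad r=\gamma(L/n)^\sigma,\qquad x=rn^{-1/p}(1,\dots,1),\qquad F(z)=G(\lambda z).$$
Then $\|x\|_p=r$ and $\lambda x_j=L/n$. For large $n$, formula (8) and Proposition 5 give
$$\mathbb EF^\#(x)=\frac{\sqrt\pi}2\Big(1+\frac Ln\Big)^n\ge\frac12e^L,\qquad\mathbb E\sup_{B_p^n}|F|\le Cn^\sigma e^{L/p}=Ce^{-\sigma b}e^L .$$
Choose $b$ with $Ce^{-\sigma b}<1/2$. Then some realization satisfies $F^\#(x)>\sup_{B_p^n}|F|$, so $K_{p,n}\le r$. This completes the proof of Theorem A. ∎

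**Remark.** For $p=2$, the same argument with $L=(1+\varepsilon)\log n$ gives $K_{2,n}\le(1+o(1))\sqrt{\log n/n}$. Replacing $F(z)$ by $F(n^{1/p-1/2}z)$ transfers this bound to every $p>2$. Also $K_{p,n}\ge K_{\infty,n}$, because $B_p^n$ is a union of polydiscs centred at $0$. Together with [5] and Theorem A, this gives
$$\lim_{n\to\infty}K_{p,n}\Big(\frac n{\log n}\Big)^{1-1/\min(p,2)}=\gamma_{\min(p,2)}\qquad(1<p\le\infty).$$

## 5. Proof of Theorem B

Let $1<p\le2$. For $z\in\ell_p$, there is an injection $\pi:\mathbb N\to\mathbb N$ whose range contains $\operatorname{supp}z$ and which satisfies $z_j^*=|z_{\pi(j)}|$. Composing functions with the isometry $e_j\mapsto e_{\pi(j)}$, or with its contractive left inverse, shows that $z$ belongs to either set of monomial convergence if and only if $z^*$ does. We may therefore work with nonnegative nonincreasing sequences $x$.

Note that $\Theta(\vartheta x)=\vartheta^p\Theta(x)$ for $\vartheta>0$. We shall also use that, for fixed $x\in\ell_p$ and $\eta>0$,
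$$\frac1L\,\#\{j:x_j>\eta L^{-1/p}\}\le\sum_j\min\Big(\frac1L,\frac{x_j^p}{\eta^p}\Big)\longrightarrow0\qquad(L\to\infty).\tag{10}$$

### Sufficiency

We keep the few large coordinates of $x$ on a fixed torus and sample the rest.

**Lemma 6.** *Let $0\le x\in B_p$, $R=(1-\|x\|_p^p)^{1/p}$, $a\ge1$ and $\varepsilon>0$. There is $L_0=L_0(p,x,a,\varepsilon)$ with the following property. Suppose that $L\ge L_0$ and $\sum_{j\le n}x_j\le R\gamma L^\sigma$. Let $(P_i)$ be a finite family of polynomials on $\mathbb C^n$ of degree at most $aL$, with $\sum_i|P_i|^q\le1$ on $B_p^n$. Then*
$$\Big(\sum_iP_i^\#(x_1,\dots,x_n)^q\Big)^{1/q}\le e^{(\sigma+\varepsilon)L}.$$

*Proof.* Assume $L\ge1$, and put $M=\lfloor aL\rfloor$ and $X=\gamma L^\sigma$. Below, $C_1$ and $C_2$ depend only on $p,x,a,\varepsilon$. Fix $0\le s\le M$. By Lemma 2(b), applied with $\varepsilon/a$, there is an integer $k$ with $s<k\le C_1L$ and
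$$X^{2s}W(k,s)\le C_1e^{(2\sigma+\varepsilon)L}.$$

Let $\eta>0$ be small, and put $H=\{j\le n:x_j>\eta L^{-1/p}\}$. Sample with $y_j=0$ for $j\in H$ and $y_j=x_j/(RX)$ for $j\notin H$. Put $\rho=Rk^{-1/p}$ and
$$Z=\sum_{j\in H}x_j\omega_je_j+\rho V_k .$$
Then $\|Z\|_p\le1$. For $j\notin H$ we have $y_j\le C_2\eta/L$ and $x_j/\rho\le C_2\eta$.

Let $\mathcal A_s$ be the set of $\alpha$ with $|\alpha|\le M$ and $|\operatorname{supp}\alpha\setminus H|=s$. Write $\alpha\in\mathcal A_s$ as $\beta+\alpha'$, where $\beta$ is supported in $H$ and $\alpha'$ has support $S$ disjoint from $H$. Lemma 1(a) gives
$$\mathbb E|Z^\alpha|^2\ge x^{2\beta}\rho^{2|\alpha'|}(k)_s\,y^S(1-C_2a\eta)^{C_1L}.$$
Summing geometric series gives
$$\sum_{\operatorname{supp}\alpha'=S}(x/\rho)^{2\alpha'}\le(1-C_2^2\eta^2)^{-s}X^{2s}k^{2s/p}(y^S)^2 .$$
There are at most $\binom{|H|+M}M$ choices of $\beta$. Therefore
$$\sum_{\alpha\in\mathcal A_s}\frac{x^{2\alpha}}{\mathbb E|Z^\alpha|^2}\le\binom{|H|+M}M(1-C_2a\eta)^{-C_1L}(1-C_2^2\eta^2)^{-aL}\,X^{2s}W(k,s).$$

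Fix $\eta$ so small that the two factors written with $\eta$ have product at most $e^{\varepsilon L/2}$. By (10), $|H|=o(L)$ uniformly in $n$, so the binomial coefficient is $e^{o(L)}$. Now (3) gives
$$\sum_{\alpha\in\mathcal A_s}|c_\alpha(P_i)|x^\alpha\le e^{(\sigma+3\varepsilon/4+o(1))L}\,\big(\mathbb E|P_i(Z)|^2\big)^{1/2}.$$
Since $q\ge2$, Minkowski's inequality shows that the last factor has $\ell_q$ norm in $i$ at most $1$. Summing over the $M+1$ values of $s$ finishes the proof. ∎

Suppose that $\Theta(z)<1$ and $F\in H_b(B_p)$. We may assume that $z=\vartheta^2x$, where $\vartheta<1$, the sequence $x$ is nonnegative and nonincreasing, and $\Theta(x)<1$. The function $f=F(\vartheta\,\cdot)$ is bounded on $B_p$, say by $1$. We must show that $f^\#(\vartheta x)<\infty$. In the rest of this subsection, constants may also depend on $x$ and $\vartheta$.

Let $R$ be as in Lemma 6. Since $\Lambda(x)<\gamma R$, there are $\theta\in(0,1)$ and $L_1>0$ such that
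$$\sum_{j\le n}x_j\le R\gamma(\theta\log n+L_1)^\sigma\qquad(n\ge1).$$
In particular, $x_j\le C(1+\log j)/j$. Choose $\varepsilon\in(0,1/2)$ with $\delta:=\sigma-(\sigma+\varepsilon)\theta>0$. Choose $a\ge1$ with $\vartheta e^{1/a}<1$. Enlarge $L_1$ so that $L_1\ge L_0$.

Fix $m\ge1$. We have $|f_m|\le1$ on $B_p$. Cauchy's estimate on discs of radius $1/m$ gives $\|\nabla f_m\|_q\le em$ on $B_p$.

For $n=2^\nu$ with $\nu\ge0$, let $E_\nu=\{j:n/2<j\le n\}$. Then $\|(x_j)_{j\in E_\nu}\|_p\le C(\nu+1)n^{-\sigma}$. Apply Lemma 6 with $L=\theta\log n+L_1+m/a$ to the restrictions to $\mathbb C^n$ of the polynomials $\partial_jf_m/(em)$, $j\in E_\nu$. The monomials of $f_m$ whose largest variable index lies in $E_\nu$ contribute to $f_m^\#(x)$ at most
$$\sum_{j\in E_\nu}x_j\,(\partial_jf_m)^\#(x_1,\dots,x_n)\le C(\nu+1)n^{-\sigma}\,m\,e^{(\sigma+\varepsilon)L}\le Cme^{m/a}(\nu+1)2^{-\delta\nu}.$$
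Summing over $\nu$ gives $f_m^\#(x)\le Cme^{m/a}$. Hence $f^\#(\vartheta x)=\sum_m\vartheta^mf_m^\#(x)<\infty$. This proves
$$\{\Theta<1\}\subset\operatorname{mon}H_b(B_p)\subset\operatorname{mon}H^\infty(B_p).$$

### Necessity

**Lemma 7.** *Let $x\in B_p$ be nonnegative and nonincreasing. Suppose that there is a constant $C_0$ such that $F^\#(x)\le C_0\sup_{B_p}|F|$ for every entire function $F$ of finitely many coordinates. Then $\Theta(x)\le1$.*

*Proof.* Fix $\eta\in(0,1)$ and let $n\to\infty$. Put
$$R=(1-\|x\|_p^p)^{1/p},\qquad\mu=R^{-p}\log n,\qquad\lambda=\mu^{1/p}/\gamma,\qquad H=\{j\le n:\lambda x_j>\eta\}.$$
By (10), $|H|=o(\log n)$. Also $h:=\sum_{j\in H}x_j^p$ tends to $1-R^p$.

For $z\in\mathbb C^n$, let $z'$ be $z$ with the coordinates in $H$ replaced by $0$. Define
$$F(z)=\exp\Big(\mu\sum_{j\in H}x_j^{p-1}z_j\Big)\,G(\lambda z').$$
Young's inequality gives $x_j^{p-1}|z_j|\le|z_j|^p/p+\sigma x_j^p$. For $z\in B_p^n$ we also have $|G(\lambda z')|\le\mathcal M\exp(\mu\|z'\|_p^p/p)$. By Proposition 5,
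$$\mathbb E\sup_{B_p^n}|F|\le n^{\sigma+o(1)}\exp(\mu/p+\sigma\mu h).$$

The two factors of $F$ depend on disjoint sets of variables, and $\log(1+s)\ge(1-\eta)s$ for $0\le s\le\eta$. So (8) gives
$$\mathbb EF^\#(x)\ge\frac12\exp\Big(\mu h+(1-\eta)\lambda\sum_{j\le n,\ j\notin H}x_j\Big).$$
Taking expectations in the hypothesis and comparing these two bounds, we find
$$(1-\eta)\lambda\sum_{j\le n,\ j\notin H}x_j\le(\sigma+o(1))\log n+\frac{\mu(1-h)}p=(1+o(1))\log n .$$
Now $\lambda^{-1}\log n=\gamma R(\log n)^\sigma$, and $\sum_{j\in H}x_j\le|H|^\sigma=o((\log n)^\sigma)$. Hence $(1-\eta)\Lambda(x)\le\gamma R$. Letting $\eta\to0$ gives $\Theta(x)\le1$. ∎

Let $x\in\operatorname{mon}H^\infty(B_p)$ be nonnegative and nonincreasing. The coefficient functionals are continuous, so the map $F\mapsto(c_\alpha(F)x^\alpha)_\alpha\in\ell_1$ has closed graph and is therefore bounded. Lemma 7 gives $\Theta(x)\le1$.

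Finally, suppose that $x\in\operatorname{mon}H_b(B_p)$. The closed graph theorem for the Fréchet space $H_b(B_p)$ gives $C_0$ and $\vartheta<1$ such that
$$F^\#(x)\le C_0\sup_{\vartheta B_p}|F|\qquad(F\in H_b(B_p)).$$
We may take $\vartheta>\|x\|_p$. Lemma 7 then applies to $x/\vartheta$, so $\Theta(x)\le\vartheta^p<1$. This completes the proof of Theorem B. ∎

## References

1. L. Aizenberg, *Multidimensional analogues of Bohr's theorem on power series*, Proc. Amer. Math. Soc. 128 (2000), 1147–1155.
2. F. Bayart, *Maximum modulus of random polynomials*, Q. J. Math. 63 (2012), 21–39.
3. F. Bayart, A. Defant, L. Frerick, M. Maestre, P. Sevilla-Peris, *Multipliers of Dirichlet series and monomial series expansions of holomorphic functions in infinitely many variables*, Math. Ann. 368 (2017), 837–876.
4. F. Bayart, A. Defant, S. Schlüters, *Monomial convergence for holomorphic functions on $\ell_r$*, J. Anal. Math. 138 (2019), 107–134.
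5. F. Bayart, D. Pellegrino, J. B. Seoane-Sepúlveda, *The Bohr radius of the $n$-dimensional polydisk is equivalent to $\sqrt{(\log n)/n}$*, Adv. Math. 264 (2014), 726–746.
6. H. P. Boas, *Majorant series*, J. Korean Math. Soc. 37 (2000), 321–337.
7. H. P. Boas, D. Khavinson, *Bohr's power series theorem in several variables*, Proc. Amer. Math. Soc. 125 (1997), 2975–2979.
8. A. Defant, L. Frerick, *The Bohr radius of the unit ball of $\ell_p^n$*, J. Reine Angew. Math. 660 (2011), 131–147.
9. A. Defant, L. Frerick, J. Ortega-Cerdà, M. Ounaïes, K. Seip, *The Bohnenblust–Hille inequality for homogeneous polynomials is hypercontractive*, Ann. of Math. 174 (2011), 485–497.
10. D. Galicer, M. Mansilla, S. Muro, P. Sevilla-Peris, *Monomial convergence on $\ell_r$*, Anal. PDE 14 (2021); arXiv:1905.05081.
11. D. M. Pellegrino, E. V. Teixeira, *Polynomial growth of complex polynomial Bohnenblust–Hille constants*, arXiv:2608.16584 (2026).
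12. R. Vershynin, *High-Dimensional Probability*, Cambridge University Press, 2018.
13. Z. Wang, *Domains of monomial convergence in Banach sequence spaces*, arXiv:2610.08873 (2026).
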